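\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hz}{H^1_0(\Omega)}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Quasilinear problems with quadratic growth in the gradient\\
and a noncoercive zeroth order term:\\
existence for arbitrary data and density of the solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
\[
u\in\Hz,\qquad -\dv(A(x)Du)=H(x,u,Du)+a_0(x)\,u+f\quad\text{in }\mathcal D'(\Omega),
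\]
where $\Omega\subset\R^N$, $N\ge3$, is any bounded open set, $A$ is bounded, measurable and coercive, and $H$ is a Carath\'eodory function with quadratic growth in the gradient. Suppose that $H$ has the unfavourable sign, namely $H(x,s,\xi)\sign(s)\ge\mu A(x)\xi\xi$ for large $|s|$, with $\mu>0$. We prove that a solution exists for every $a_0\in L^{2N/(N+2)}(\Omega)$ and every $f\in L^1(\Omega)+H^{-1}(\Omega)$, with no smallness condition. The condition on $f$ is necessary. The solutions such that $e^{\delta|u|}-1\in\Hz$ for all $\delta<\mu/2$ are even dense in $W^{1,r}_0(\Omega)$ for $r<2$, and the exponent $\mu/2$ is optimal. When $H$ is instead positive, coercive and convex, and a strict supersolution exists, we prove that a bounded function of $\Hz$ is a limit of solutions if and only if it is a supersolution.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
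Lorsque le terme quadratique v\'erifie $H(x,s,\xi)\sign(s)\ge\mu A(x)\xi\xi$ pour $|s|$ grand, nous montrons que le probl\`eme ci-dessus a une solution pour tout $a_0\in L^{2N/(N+2)}(\Omega)$ et tout $f\in L^1(\Omega)+H^{-1}(\Omega)$, sans hypoth\`ese de petitesse. Les solutions telles que $e^{\delta|u|}-1\in\Hz$ pour tout $\delta<\mu/2$ sont denses dans $W^{1,r}_0(\Omega)$, $r<2$, et cet exposant est optimal. Lorsque $H$ est positif, coercif et convexe et qu'il existe une sursolution stricte, les fonctions born\'ees de $\Hz$ qui sont limites de solutions sont exactement les sursolutions.
\end{abstract}

\section{Introduction}

The subject of this paper is the quasilinear problem
\begin{equation}\label{P}
\begin{cases}
u\in\Hz,\\[1mm]
-\dv(A(x)Du)=H(x,u,Du)+a_0(x)\,u+f\quad\text{in }\mathcal D'(\Omega).
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge3$, is bounded and open, the matrix $A$ is bounded, measurable and coercive, and $|H(x,s,\xi)|\le\Gamma A(x)\xi\xi$.

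Our main result concerns the case where the quadratic term acts as a source in both directions: for some $\mu>0$ and $s_0>0$,
\begin{equation}\label{bad}
H(x,s,\xi)\sign(s)\ge\mu\,A(x)\xi\xi\qquad\text{for }|s|\ge s_0 .
\end{equation}
An example is $H=m(x)\tanh(s)|\xi|^2$, where $m$ is measurable and lies between two positive constants. We prove that \eqref{P} then has a solution for every $a_0\in L^{2N/(N+2)}(\Omega)$, whatever its sign and its size, and for every $f\in L^1(\Omega)+H^{-1}(\Omega)$. Moreover, every function of $W^{1,r}_0(\Omega)$, $r<2$, is a limit of solutions which satisfy
\begin{equation}\label{expo}
e^{\delta|u|}-1\in\Hz\qquad\text{for every }\delta<\mu/2 .
\end{equation}
Both the existence and the density can fail at $\delta=\mu/2$.

\bigskip

We first recall what is known.

When $a_0\le-\alpha_0<0$ and $f\in L^q(\Omega)$, $q>N/2$, L.~Boccardo, F.~Murat and J.-P.~Puel \cite{BMP} obtained a bounded solution, with no restriction on the size of $f$. When $a_0=0$, V.~Ferone and F.~Murat \cite{FM} obtained a solution for $f$ small in $L^{N/2}(\Omega)$. A.~Porretta and S.~Segura de Le\'on \cite{PS} showed that smallness can be dropped when the coefficient of the quadratic term decays as $|s|\to\infty$. This decay is excluded by \eqref{bad}.

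The noncoercive case $a_0\ge0$ was treated for a general nonlinearity by B.~Hamour and F.~Murat \cite{HM}, whose paper is our starting point. They assume that
\begin{equation}\label{HMhyp}
-c_0A(x)\xi\xi\le H(x,s,\xi)\sign(s)\le\gamma A(x)\xi\xi ,
\end{equation}
that $f\in L^{N/2}(\Omega)$ and $a_0\in L^q(\Omega)$ with $q>N/2$, and that $f$ and $a_0$ satisfy two smallness conditions. They find a solution with $e^{\delta_0|u|}-1\in\Hz$ for some $\delta_0\ge\gamma$. The nonlinearities which attain the upper bound in \eqref{HMhyp} for large $|s|$ satisfy \eqref{bad} with $\mu=\gamma$. For the model $H=m(x)|\xi|^2$ and its variants, multiple bounded solutions were found in \cite{JS,ADJT,So,DJ,DFJ,NS}, under size or sign restrictions on the data.

Existence for all data in $L^1(\Omega)+H^{-1}(\Omega)$ is known when the sign in \eqref{bad} is reversed, so that the quadratic term is an absorption. This is due, for $a_0=0$, to L.~Boccardo, T.~Gallou\"et and L.~Orsina \cite{BGO}, after \cite{BBM}.

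The work closest to ours is that of B.~Abdellaoui, A.~Dall'Aglio and I.~Peral \cite{ADP}, extended to the $p$-Laplacian in \cite{AB}. For $-\Delta u=\beta(u)|Du|^2+f$ with $f\ge0$, they use a change of unknown which removes the gradient term. In this way they put the nonnegative solutions in correspondence with the measures carried by sets of zero capacity. They also identify the exponent $1/2$ in \eqref{expo} for the equation $-\Delta u=|Du|^2+f$. For a general $H$ there is no such change of unknown.

\bigskip

Compared with these works, Theorem \ref{th1} shows that under \eqref{bad} the solvability of \eqref{P} requires neither small data nor a coercive zeroth order term. The admissible data $f$ are the same as in the case of absorption. Theorem \ref{th2} shows that this phenomenon stops exactly at an explicit level of integrability. Theorem \ref{th3} deals with positive convex nonlinearities such as $m(x)|\xi|^2$, for which \eqref{P} is not always solvable. It identifies the bounded functions which are limits of solutions, and in particular extends the nonuniqueness found in \cite{ADP} to measurable coefficients. To our knowledge Theorems \ref{th1} and \ref{th3} are new. The solutions that we construct are unbounded in every ball.

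The proof does not rely on a fixed point for \eqref{P}. We start from an almost arbitrary function $v$, which solves the equation up to an error. We add many thin spikes to $v$, in such a way that their quadratic term absorbs a fixed part of this error. Since $H$ is only known to lie between two bounds, the spikes create a new error. The main point is that this new error has a sign, and that a suitable functional, made of the weighted energy and the weighted error, does not increase (Proposition \ref{improve}).

Two ingredients come from elsewhere. Producing a term in an equation by concentration on many small balls is the idea of D.~Cioranescu and F.~Murat \cite{CM}; see \cite{CD} for equations with quadratic growth. The passage from approximate to exact solutions uses the Baire category argument of convex integration, in the form found in \cite{Ki,DS}. For systems, everywhere discontinuous solutions with finite energy were constructed by a different method by T.~Rivi\`ere \cite{Ri}.

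\bigskip

The results are stated in Section 2. The spikes are built in Section 3, and are used in Section 4 to improve approximate solutions. Sections 5, 6 and 7 contain the proofs of the three theorems. Three linear lemmas are proved in the Appendix.

\section{Main results}

We always assume that
\begin{gather}
\Omega\text{ is a bounded open subset of }\R^N,\quad N\ge3,\label{hO}\\
A\in L^\infty(\Omega)^{N\times N},\qquad A(x)\xi\xi\ge\alpha|\xi|^2\quad\text{with }\alpha>0,\label{hA}\\
H\text{ is a Carath\'eodory function},\qquad|H(x,s,\xi)|\le\Gamma A(x)\xi\xi\quad\text{with }\Gamma>0,\label{hH}\\
a_0\in L^{2N/(N+2)}(\Omega),\qquad f\in L^1(\Omega)+H^{-1}(\Omega).\label{hD}
\end{gather}
Inequalities on $A$ and $H$ are meant for a.e.\ $x\in\Omega$ and all $\xi\in\R^N$. The boundary of $\Omega$ is arbitrary and $A$ need not be symmetric. Condition \eqref{HMhyp} implies \eqref{hH} with $\Gamma=\max(c_0,\gamma)$. Under these assumptions the map $u\mapsto H(x,u,Du)+a_0u$ is continuous from $\Hz$ into $L^1(\Omega)$, and it is bounded on bounded sets.

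We fix a number $s_0>0$ and two continuous functions
\[
\beta:[0,\infty)\to[0,\Gamma],\qquad W:[0,\infty)\to[1,\infty),
\]
and we set $B(t)=\int_0^t\beta$. We say that $u\in\Hz$ has \emph{finite $W$-energy} if
\[
\int_\Omega W(|u|)\,|Du|^2\,dx<\infty .
\]

\begin{theorem}\label{th1}
Assume \eqref{hO}--\eqref{hD}. Assume moreover that
\begin{equation}\label{low}
H(x,s,\xi)\sign(s)\ge\beta(|s|)\,A(x)\xi\xi\qquad\text{for }|s|\ge s_0,
\end{equation}
and that
\begin{equation}\label{conv}
\int_0^\infty W(t)\,e^{-B(t)}\,dt<\infty .
\end{equation}
Then \eqref{P} has a solution. More precisely, the solutions which have finite $W$-energy, and which are essentially unbounded from above and from below in every ball of $\Omega$, are dense in $W^{1,r}_0(\Omega)$ for every $r\in[1,2)$.
\end{theorem}

Condition \eqref{conv} cannot be weakened.

\begin{theorem}\label{th2}
Assume \eqref{hO}--\eqref{hD}. Assume moreover that
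\begin{equation}\label{up}
H(x,s,\xi)\sign(s)\le\beta(|s|)\,A(x)\xi\xi\quad\text{for }|s|\ge s_0,
\qquad\int_0^\infty W(t)\,e^{-B(t)}\,dt=\infty .
\end{equation}
\begin{itemize}
\item[(i)] If $a_0\le0$ and $f=0$, the only solution of \eqref{P} with finite $W$-energy is $u=0$.
\item[(ii)] If $a_0=0$, if $H(x,s,\xi)\ge\mu A(x)\xi\xi$ for $s\ge s_0$ with $\mu>0$, and if $f$ is a sufficiently large constant, then \eqref{P} has no solution with finite $W$-energy.
\end{itemize}
\end{theorem}

For the third result we assume that
\begin{gather}
H=H(x,\xi)\text{ is convex in }\xi,\qquad H(x,\xi)\ge\mu A(x)\xi\xi\quad\text{with }\mu>0,\label{hC}\\
a_0,\ f\in L^q(\Omega)\quad\text{for some }q>N/2.\label{hq}
\end{gather}
A \emph{supersolution} is a function $v\in\Hz$ which satisfies the equation in \eqref{P} with $\ge$ in place of $=$. We suppose that there is a strict one: for some $v_*\in\Hz\cap L^\infty(\Omega)$ and $\eps_*>0$,
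\begin{equation}\label{hS}
-\dv(ADv_*)\ge H(x,Dv_*)+a_0v_*+f+\eps_*(1+|a_0|+|f|)\quad\text{in }\mathcal D'(\Omega).
\end{equation}

\begin{theorem}\label{th3}
Assume \eqref{hO}--\eqref{hH} and \eqref{hC}--\eqref{hS}. Let $\frac N{N-1}\le r<2$. A function $v\in\Hz\cap L^\infty(\Omega)$ is the limit in $W^{1,r}_0(\Omega)$ of a sequence of solutions of \eqref{P} if and only if it is a supersolution. These solutions can be chosen essentially unbounded from above in every ball of $\Omega$.
\end{theorem}

\begin{remark}
Under \eqref{bad}, Theorem \ref{th1} applies with $\beta=\mu$ and $W(t)=1+e^{\mu t}/(1+t)^2$, which gives \eqref{expo}.

If equality holds in \eqref{low}, exactly one of Theorems \ref{th1} and \ref{th2} applies to any given $W$. For $\beta=\mu$ and $W(t)=e^{2\delta t}$, it is Theorem \ref{th1} when $\delta<\mu/2$ and Theorem \ref{th2} when $\delta\ge\mu/2$. For $W=1$ and $\beta(t)=c/t$ at infinity, it is Theorem \ref{th1} when $c>1$ and Theorem \ref{th2} when $c\le1$.
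\end{remark}

\begin{remark}
If \eqref{P} has a solution for some distribution $f$, the equation shows that $f\in L^1(\Omega)+H^{-1}(\Omega)$. Theorem \ref{th1} therefore determines all the admissible data.

It does not produce solutions in the smaller class $e^{\gamma|u|}-1\in\Hz$ of \cite{FM,HM}. By Theorem \ref{th2}(ii), such solutions may fail to exist when $a_0=0$. We do not know whether, under \eqref{bad}, they exist for every $f\in L^{N/2}(\Omega)$ when $a_0$ is bounded and positive.
\end{remark}

\begin{remark}
Assumption \eqref{hS} holds when $\|a_0\|_q+\|f\|_q$ is small. Indeed, apply Lemma \ref{corr} below with $K=\Gamma$, $T=1$ and $g=|a_0|+|f|+\eps_*(1+|a_0|+|f|)$. If $\|g\|_q$ is small, it gives a function $z$ with $0\le z\le1$, and $v_*=z$ satisfies \eqref{hS}. Some assumption of this kind is needed, since there is no solution when there is no supersolution.
\end{remark}

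\section{A concentration result}

We write
\[
Ly=-\dv(ADy),\qquad|\xi|_A^2=A(x)\xi\xi,\qquad\|y\|^2=\int_\Omega|Dy|_A^2 .
\]
Thus $\|\cdot\|$ is a Hilbert norm on $\Hz$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $T_k$ is the truncation at height $k$. In a relation between functions, $o(1)$ denotes a sequence which tends to zero in $L^1(\Omega)$. We set
\[
\mathcal E=\{y\in\Hz\cap L^\infty(\Omega):\ Ly\in L^1(\Omega)\}.
\]

We use three classical facts.
\begin{itemize}
\item[(L1)] If $y\in\Hz$, $g\in L^1(\Omega)$ and $Ly\ge g$ in $\mathcal D'(\Omega)$, then $\int ADy\,D\varphi\ge\int g\varphi$ for all nonnegative $\varphi\in\Hz\cap L^\infty(\Omega)$. If $Ly=g$, equality holds for all $\varphi\in\Hz\cap L^\infty(\Omega)$. This follows by approximating $\varphi$ with uniformly bounded test functions.
\item[(L2)] If $g\in L^q(\Omega)$ with $q>N/2$, the solution $Gg\in\Hz$ of $Ly=g$ is nonnegative when $g$ is. Its norm in $L^\infty(\Omega)$, and a H\"older norm of it on any given compact subset of $\Omega$, are bounded by $C\|g\|_q$. The same holds for the transposed matrix (see \cite[Theorems 8.1, 8.16 and 8.24]{GT}).
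\item[(L3)] If $y\in\mathcal E$ and $F$ is of class $C^2$ with $F(0)=0$, then by (L1) $F(y)\in\mathcal E$ and
\[
LF(y)=F'(y)Ly-F''(y)|Dy|_A^2 .
\]
\end{itemize}

The first lemma is the linear case of a result of L.~Boccardo and F.~Murat \cite{BM}. The second is a variant of the Brezis--Lieb lemma.

\begin{lemma}\label{grad}
Let $y_j$ be bounded in $\Hz$, with $y_j\to0$ in $L^1(\Omega)$ and $Ly_j$ bounded in $L^1(\Omega)$. Then $y_j\to0$ in $W^{1,r}_0(\Omega)$ for every $r\in[1,2)$.
\end{lemma}

\begin{proof}
Testing with $T_\sigma(y_j)$ gives $\int_{\{|y_j|<\sigma\}}|Dy_j|^2\le C\sigma$. By H\"older's inequality,
\[
\int_\Omega|Dy_j|^r\le C\sigma^{r/2}+C\,|\{|y_j|\ge\sigma\}|^{1-r/2}.
\]
Let $j\to\infty$, then $\sigma\to0$.
\end{proof}

\begin{lemma}\label{split}
Let $v\in\Hz$. Let $\phi_j$ be bounded in $\Hz$, with $\phi_j\to0$ and $D\phi_j\to0$ in measure, and set $v_j=v+\phi_j$. Define $\theta_j=H(x,v_j,Dv_j)/|Dv_j|_A^2$ where $Dv_j\ne0$, and $\theta_j=\Gamma$ elsewhere. Then $|\theta_j|\le\Gamma$, $|Dv||D\phi_j|\to0$ in $L^1(\Omega)$, and
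\[
H(x,v_j,Dv_j)=H(x,v,Dv)+\theta_j|D\phi_j|_A^2+o(1).
\]
\end{lemma}

\begin{proof}
The functions $|Dv||D\phi_j|$ are equiintegrable by the Cauchy--Schwarz inequality, and they tend to zero in measure. The functions
\[
H(x,v_j,Dv_j)-\theta_j|D\phi_j|_A^2=\theta_j\big(|Dv_j|_A^2-|D\phi_j|_A^2\big)
\]
are bounded in absolute value by $C(|Dv|^2+|Dv||D\phi_j|)$, so they are equiintegrable too. The left-hand side shows that they tend to $H(x,v,Dv)$ in measure. Vitali's theorem gives both assertions.
\end{proof}

We can now build the spikes.

\begin{proposition}\label{spike}
Let $\Lambda>0$, and let $h\in L^\infty(\Omega)$ be nonnegative with compact support in $\Omega$. There exist $\phi_j\in\mathcal E$ and $m_j\in L^1(\Omega)$ such that
\begin{gather}
\phi_j\text{ is bounded in }\Hz\cap L^\infty(\Omega),\qquad\phi_j\to0\text{ and }D\phi_j\to0\text{ in measure},\label{s1}\\
L\phi_j=m_j-h+o(1),\qquad m_j\ge\Lambda|D\phi_j|_A^2,\qquad\int_\Omega m_j\to\int_\Omega h,\label{s2}\\
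\|\phi_j\|^2\to\frac1{2\Lambda}\int_\Omega h.\label{s3}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{First step: concentration of $h$.} Divide $\R^N$ into cubes $Q$ of side $1/j$, and keep those which meet the support of $h$. For large $j$ they lie in a fixed compact subset of $\Omega$. In each of them, spread the mass $\int_Qh$ uniformly on a small ball with the same centre. This defines a bounded function $p_j\ge0$ with $\int_Qp_j=\int_Qh$. Points have zero capacity, so we can take the balls so small that there is $\eta_j\in C_c^\infty(\Omega)$ with
\[
\eta_j=1\text{ on the support of }p_j,\qquad\|\eta_j\|\le1/j .
\]

Set $w_j=G(p_j-h)\in\mathcal E$. By (L2), $w_j\ge-Gh\ge-C$, with $C$ independent of $j$. Let $\zeta_j\in\Hz$ solve $-\dv({}^t\!AD\zeta_j)=\sign(w_j)$. By (L2) again, the oscillation of $\zeta_j$ on each of our cubes is at most $Cj^{-\kappa}$ for some $\kappa>0$. Hence
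\begin{equation}\label{w1}
\int_\Omega|w_j|=\int_\Omega(p_j-h)\zeta_j\le Cj^{-\kappa}\|h\|_1\to0 .
\end{equation}
Testing $Lw_j=p_j-h$ with $w_j^-$ then gives
\begin{equation}\label{w2}
\int_{\{w_j<0\}}|Dw_j|_A^2\le\int_\Omega h\,w_j^-\to0 .
\end{equation}

\step{Second step: $w_j$ is large where $p_j$ is concentrated.} Test the same equation with $e^{-\Lambda w_j}\eta_j^2$. Since $e^{-\Lambda w_j}\le C$, Young's inequality gives
\begin{align}
\int_\Omega p_je^{-\Lambda w_j}
&=\int_\Omega e^{-\Lambda w_j}\Big(h\eta_j^2-\Lambda\eta_j^2|Dw_j|_A^2+2\eta_jADw_jD\eta_j\Big)\notag\\
&\le C\|\eta_j\|^2\to0.\label{w3}
\end{align}
Moreover $he^{-\Lambda w_j}\to h$ in $L^1(\Omega)$ by \eqref{w1}. Both convergences remain true with $2\Lambda$ in place of $\Lambda$.

\step{Third step: definition of $\phi_j$.} Set
\[
\phi_j=\frac{1-e^{-\Lambda w_j}}\Lambda,\qquad\tilde m_j=\Lambda e^{-\Lambda w_j}|Dw_j|_A^2 .
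\]
Then $-C\le\phi_j\le1/\Lambda$ and $\phi_j\to0$ in $L^1(\Omega)$. By (L3) and the second step,
\[
L\phi_j=e^{-\Lambda w_j}(p_j-h)+\tilde m_j=\tilde m_j-h+o(1).
\]
Test $Lw_j=p_j-h$ with $1-e^{-\Lambda w_j}$, and then with $1-e^{-2\Lambda w_j}$. Since $\int(p_j-h)=0$, we get
\[
\int_\Omega\tilde m_j=\int_\Omega(h-p_j)e^{-\Lambda w_j}\to\int_\Omega h,\qquad
2\Lambda\|\phi_j\|^2=\int_\Omega(h-p_j)e^{-2\Lambda w_j}\to\int_\Omega h .
\]
This proves \eqref{s3}, and \eqref{s1} follows from Lemma \ref{grad}. Finally $\tilde m_j\ge\Lambda|D\phi_j|_A^2$ on $\{w_j\ge0\}$. By \eqref{w2}, the function $m_j=\max(\tilde m_j,\Lambda|D\phi_j|_A^2)$ therefore satisfies $m_j=\tilde m_j+o(1)$. This proves \eqref{s2}.
\end{proof}

\section{Improvement of approximate solutions}

For $v\in\Hz$ we define the \emph{error}
\[
R(v)=Lv-H(x,v,Dv)-a_0v-f\in\mathcal D'(\Omega),
\]
and we call \emph{approximate solutions} the elements of
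\[
\mathcal V=\{v\in\Hz\cap L^\infty(\Omega):\ R(v)\in L^1(\Omega)\}.
\]
By Lemma \ref{data}, there is $\bar v\in\Hz\cap L^\infty(\Omega)$ with $f-L\bar v\in L^1(\Omega)$. Hence $\mathcal V=\bar v+\mathcal E$. The space $\mathcal E$ contains $G(C_c^\infty(\Omega))$, and $L$ is an isomorphism from $\Hz$ onto $H^{-1}(\Omega)$. Therefore
\begin{equation}\label{dense}
\mathcal V\text{ is dense in }\Hz .
\end{equation}

Assume now \eqref{low} and \eqref{conv}. Let $b:\R\to[-\Gamma,\Gamma]$ be continuous, with $b=-\Gamma$ on $(-\infty,s_0]$, $b\le\beta$ on $[s_0,s_0+1]$ and $b=\beta$ on $[s_0+1,\infty)$. Then
\begin{equation}\label{blow}
H(x,s,\xi)\ge b(s)|\xi|_A^2\qquad\text{for all }s\in\R .
\end{equation}
By \eqref{conv} we can define
\[
\Phi(s)=\int_s^\infty W(|t|)\exp\Big(-\int_s^tb\Big)\,dt,\qquad s\in\R .
\]
This function is positive, of class $C^1$, and
\begin{equation}\label{ode}
\Phi'(s)=b(s)\Phi(s)-W(|s|).
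\end{equation}
For $v\in\mathcal V$ we set
\begin{equation}\label{J}
J(v)=\int_\Omega W(|v|)|Dv|_A^2+\int_\Omega\Phi(v)R(v)^++\int_\Omega\Phi(-v)R(v)^- .
\end{equation}

\begin{remark}
The following picture is not used in the proofs, but it explains \eqref{J}. Consider a spike which rises from the level $s$ to $+\infty$ and solves $Lu=b(u)|Du|_A^2$. If its flux through the level $s$ is $1$, its flux through the level $t$ is $\exp(-\int_s^tb)$, and its $W$-energy is $\Phi(s)$. So $\Phi(s)$ is the energy needed to remove one unit of positive error at the level $s$. The functional $J$ adds the energy already spent to a bound for the energy still to be spent.
\end{remark}

\begin{proposition}\label{improve}
Under the assumptions of Theorem \ref{th1}, for every $v\in\mathcal V$ there is a sequence $v_j\in\mathcal V$ such that $v_j\to v$ in $L^2(\Omega)$ and
\[
\limsup_{j\to\infty}J(v_j)\le J(v),\qquad\liminf_{j\to\infty}\|v_j-v\|^2\ge\frac1{6\Gamma}\|R(v)\|_1 .
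\]
\end{proposition}

\begin{proof}
\textbf{First step: the new error.} Replace $(v,H,f)$ by $(-v,-H(x,-s,-\xi),-f)$. This preserves the assumptions and the value of $J$, and it changes the sign of the error. We may thus assume that $\int R(v)^+\ge\frac12\|R(v)\|_1$. Choose a bounded function $h$ with compact support such that
\[
0\le h\le R(v)^+,\qquad\int_\Omega h\ge\tfrac13\|R(v)\|_1 .
\]
Let $\phi_j$ and $m_j$ be given by Proposition \ref{spike} with $\Lambda=\Gamma$, and set $v_j=v+\phi_j\in\mathcal V$. By \eqref{s1} and \eqref{s3}, only the assertion on $J$ remains to be proved.

We have $a_0\phi_j=o(1)$ by dominated convergence. Hence \eqref{s2} and Lemma \ref{split} give
\begin{equation}\label{newR}
R(v_j)=R(v)-h+\big(m_j-\theta_j|D\phi_j|_A^2\big)+o(1).
\end{equation}
By \eqref{blow} we have $b(v_j)\le\theta_j\le\Gamma$, and so, by \eqref{s2},
\[
0\le m_j-\theta_j|D\phi_j|_A^2\le m_j-b(v_j)|D\phi_j|_A^2 .
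\]
Since $R(v)^+-h\ge0$, it follows that
\begin{equation}\label{pm}
\begin{aligned}
R(v_j)^+&\le R(v)^+-h+m_j-b(v_j)|D\phi_j|_A^2+o(1),\\
R(v_j)^-&\le R(v)^-+o(1).
\end{aligned}
\end{equation}

\step{Second step: the value of $J$.} The functions $W(|v_j|)$ and $\Phi(\pm v_j)$ are bounded in $L^\infty(\Omega)$, and they converge in measure to $W(|v|)$ and $\Phi(\pm v)$. Since $|Dv||D\phi_j|\to0$ in $L^1(\Omega)$,
\[
\int_\Omega W(|v_j|)|Dv_j|_A^2=\int_\Omega W(|v|)|Dv|_A^2+\int_\Omega W(|v_j|)|D\phi_j|_A^2+o(1).
\]
We combine this with \eqref{pm}, and use \eqref{ode} in the form $W-b\Phi=-\Phi'$. This yields
\begin{equation}\label{Jineq}
J(v_j)\le J(v)+\int_\Omega\Phi(v_j)(m_j-h)-\int_\Omega\Phi'(v_j)|D\phi_j|_A^2+o(1).
\end{equation}
Now test the equation in \eqref{s2} with $\Phi(v_j)-\Phi(0)$, which belongs to $\Hz$ and is bounded in $L^\infty(\Omega)$ uniformly in $j$. We obtain
\[
\int_\Omega\Phi'(v_j)\big(|D\phi_j|_A^2+AD\phi_jDv\big)=\int_\Omega\Phi(v_j)(m_j-h)-\Phi(0)\int_\Omega(m_j-h)+o(1).
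\]
The term containing $Dv$ tends to zero, and so does $\int(m_j-h)$. Thus the difference of the two integrals in \eqref{Jineq} tends to zero, and the proposition is proved.
\end{proof}

The next lemma turns such an improvement property into exact solutions. It only uses \eqref{hO}--\eqref{hD}.

\begin{lemma}\label{baire}
Let $Y\subset\mathcal V$ be nonempty and bounded in $\Hz$, and let $X$ be its closure in $L^2(\Omega)$. Assume that there is $c>0$ such that, for every $v\in Y$, there are $v_j\in Y$ with
\begin{equation}\label{gain}
v_j\to v\text{ in }L^2(\Omega),\qquad\liminf_{j\to\infty}\|v_j-v\|^2\ge c\,\|R(v)\|_1 .
\end{equation}
Then the solutions of \eqref{P} contain a dense $G_\delta$ subset of $X$. Moreover, if a sequence of solutions in $X$ converges in $L^2(\Omega)$ to some $v\in Y$, it converges in $W^{1,r}_0(\Omega)$ for every $r\in[1,2)$.
\end{lemma}

\begin{proof}
The space $X$ is a compact metric space. It is bounded in $\Hz$, and its convergence is the weak convergence of $\Hz$. The function $\|\cdot\|$ is lower semicontinuous on $X$. By Baire's theorem, its points of continuity form a dense $G_\delta$ set.

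Let $u$ be such a point. Every sequence of $X$ which tends to $u$ in $L^2(\Omega)$ then tends to $u$ strongly in $\Hz$. Take $v_n\in Y$ with $v_n\to u$. By \eqref{gain}, there are $v_n'\in Y$ with
\[
\|v_n'-v_n\|_2\le1/n,\qquad\|v_n'-v_n\|^2\ge c\,\|R(v_n)\|_1-1/n .
\]
Both $v_n$ and $v_n'$ tend to $u$ strongly in $\Hz$, so $R(v_n)\to0$ in $L^1(\Omega)$. On the other hand $R(v_n)\to R(u)$ in $\mathcal D'(\Omega)$. Hence $R(u)=0$.

Finally, if $u_n\in X$ are solutions and $v\in Y$, then
\[
L(u_n-v)=H(x,u_n,Du_n)-H(x,v,Dv)+a_0(u_n-v)-R(v)
\]
is bounded in $L^1(\Omega)$. The last assertion thus follows from Lemma \ref{grad}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

By \eqref{dense}, it is enough to approximate a given $v_0\in\mathcal V$. We set
\[
M=J(v_0)+1,\qquad Y=\{v\in\mathcal V:\ J(v)<M\},
\]
and we denote by $X$ the closure of $Y$ in $L^2(\Omega)$.

\step{First step: solutions.} Since $W\ge1$, the set $Y$ is bounded in $\Hz$. By Proposition \ref{improve} it satisfies \eqref{gain}. So, by Lemma \ref{baire}, the solutions of \eqref{P} contain a dense $G_\delta$ subset of $X$.

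\step{Second step: the $W$-energy.} Let $u\in X$, and let $v_n\in Y$ tend to $u$. Set $\Xi(s)=\int_0^sW(|t|)^{1/2}dt$. For every $k>0$ we have $\|\Xi(T_kv_n)\|^2\le M$, and therefore $\|\Xi(T_ku)\|^2\le M$ by weak lower semicontinuity. Letting $k\to\infty$, we see that $u$ has finite $W$-energy.

\step{Third step: unboundedness.} For a ball $\omega\subset\Omega$ and an integer $n$, consider the closed sets
\[
X^\pm_{\omega,n}=\{u\in X:\ \pm u\le n\text{ a.e.\ in }\omega\}.
\]
Let $v\in Y$, and let $z_j$ be given by Lemma \ref{bump} with $T=n+\|v\|_\infty+1$. The functions $v\pm z_j$ belong to $\mathcal V$, are bounded in $L^\infty(\Omega)$ and tend to $v$ in $\Hz$. Moreover $R(v\pm z_j)\to R(v)$ in $L^1(\Omega)$. Hence $J(v\pm z_j)\to J(v)$. For large $j$, the function $v\pm z_j$ thus belongs to $Y\setminus X^\pm_{\omega,n}$. Since $Y$ is dense in $X$, the sets $X^\pm_{\omega,n}$ have empty interior.

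\step{End of the proof of Theorem \ref{th1}.} Let $\omega$ run through the balls of $\Omega$ with rational centre and radius, and let $n$ run through $\mathbb N$. By Baire's theorem, the solutions which lie in none of the sets $X^\pm_{\omega,n}$ are dense in $X$. They have finite $W$-energy and are unbounded from above and from below in every ball. A sequence of them tends to $v_0$ in $L^2(\Omega)$, and hence in $W^{1,r}_0(\Omega)$ by Lemma \ref{baire}. \qed

\begin{remark}
The functions $v_n$ in the proof of Lemma \ref{baire} are bounded solutions of \eqref{P} with $f+R(v_n)$ in place of $f$. Under the assumptions of Theorem \ref{th1}, a \emph{bounded} solution can therefore be obtained after changing $f$ by an arbitrarily small amount in $L^1(\Omega)$.
\end{remark}

\section{Proof of Theorem \ref{th2}}

This proof uses exponential test functions in the classical way (see \cite{BMP,FM,ADP}).

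\step{First step.} We show that if $a_0\le0$, $f\in L^1(\Omega)$ and $f\ge0$, then every solution $u$ with finite $W$-energy is nonnegative.

Choose a continuous function $\bar\beta\ge0$, equal to $\beta$ on $[s_0+1,\infty)$, such that $H\sign(s)\le\bar\beta(|s|)|\xi|_A^2$ for all $s$. Set $\bar B(t)=\int_0^t\bar\beta$, so that $\int_0^\infty We^{-\bar B}=\infty$. Let $y=u^-$, and let $\rho$ be the image by $y$ of the measure $|Dy|_A^2\,dx$. Then $\int W\,d\rho<\infty$.

For every $n\ge1$ there is a bounded open interval $I_n\subset(n,\infty)$ with
\[
\int_{I_n}e^{\bar B}\,d\rho\le|I_n|/n .
\]
Otherwise we would have $d\rho\ge n^{-1}e^{-\bar B}dt$ on $(n,\infty)$, and $\int W\,d\rho$ would be infinite.

Let $\chi_n$ be the continuous function equal to $1$ on the left of $I_n$, equal to $0$ on its right, and affine on $I_n$. Set $S_n=e^{\bar B}\,T_1\,\chi_n$ on $[0,\infty)$, and test \eqref{P} with $-S_n(y)$. The terms containing $a_0$ and $f$ are nonpositive, so
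\[
\int_\Omega\big(S_n'(y)-\bar\beta(y)S_n(y)\big)|Dy|_A^2\le0 .
\]
Since $S_n'-\bar\beta S_n=e^{\bar B}(T_1\chi_n)'$, this gives $\int_{\{y<1\}}|Dy|_A^2\le1/n$. Hence $T_1(y)=0$, that is, $u\ge0$.

\step{Second step.} If $f=0$, the first step applies to $u$ and also to $-u$, with $-H(x,-s,-\xi)$ in place of $H$. This proves (i).

In case (ii), let $f=\lambda>0$. A solution with finite $W$-energy is nonnegative. The function $F(s)=\exp(-(\Gamma+\mu)\min(s,s_0))$ satisfies
\[
H(x,u,Du)F(u)-F'(u)|Du|_A^2\ge\mu F(u)|Du|_A^2 .
\]
Fix $\varphi\in C_c^\infty(\Omega)$, $\varphi\ne0$, and test \eqref{P} with $F(u)\varphi^2$. We find
\[
\lambda\int_\Omega F(u)\varphi^2\le\int_\Omega F(u)\big(2\varphi\,ADuD\varphi-\mu\varphi^2|Du|_A^2\big)\le C\int_\Omega|D\varphi|^2,
\]
where $C$ depends only on $A$ and $\mu$. Since $F\ge e^{-(\Gamma+\mu)s_0}$, this is impossible for large $\lambda$. \qed

\section{Proof of Theorem \ref{th3}}

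In this section \eqref{hC}--\eqref{hS} hold, and $\mathcal V=\mathcal E$. Negative errors can no longer be removed by spikes, so we must keep the error nonnegative at every stage. For $0<\eps\le1$ we set
\[
k=1+|a_0|+|f|,\qquad H_\eps(\xi)=H(x,\xi)+\eps|\xi|_A^2,\qquad R_\eps(v)=Lv-H_\eps(Dv)-a_0v-f-\eps k,
\]
and we define
\[
\mathcal S=\{v\in\mathcal E:\ R_\eps(v)\ge0\text{ for some }\eps\in(0,1]\}.
\]

By convexity, for $0<t\le1$,
\[
H(x,\xi+\zeta)\le(1-t)H(x,\xi)+tH(x,\xi+\zeta/t)\le H(x,\xi)+2\Gamma t|\xi|_A^2+2\Gamma t^{-1}|\zeta|_A^2 .
\]
Take $t$ with $2\Gamma t\le\eps/4$, and use $|\xi+\zeta|_A^2\le\frac32|\xi|_A^2+3|\zeta|_A^2$. We obtain a constant $K_\eps$ such that
\begin{equation}\label{cvx1}
H_{\eps/2}(\xi+\zeta)\le H_\eps(\xi)+K_\eps|\zeta|_A^2 .
\end{equation}
Since $H_\eps$ is convex and vanishes at $0$, we also have
\begin{equation}\label{cvx2}
H_\eps(t\xi)\le tH_\eps(\xi)\qquad\text{for }0\le t\le1,
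\end{equation}
and the same holds for $H$.

The following lemma removes a negative error which is small in $L^1(\Omega)$.

\begin{lemma}\label{repair}
Let $\psi_j\in\mathcal E$ be bounded in $\Hz\cap L^\infty(\Omega)$, and assume that $R_\eps(\psi_j)^-\to0$ in $L^1(\Omega)$ for some fixed $\eps$. Then for large $j$ there are $v_j\in\mathcal S$ such that
\[
v_j\ge\psi_j,\qquad\|v_j-\psi_j\|\to0,\qquad\|L(v_j-\psi_j)\|_1\to0 .
\]
\end{lemma}

\begin{proof}
Let $M_0>0$ be such that $|\psi_j|\le M_0$, and set $g_j=R_\eps(\psi_j)^-$.

\step{First step: a first correction.} Let $z_j$ be given by Lemma \ref{corr} with $g=g_j$, $K=K_\eps$ and $T=2M_0+2$. The functions $z_j$ are nonnegative and uniformly bounded, and $\|z_j\|+\|Lz_j\|_1\to0$. Set $y_j=\psi_j+z_j$. On $\{y_j<M_0+2\}$ we have $z_j\le T$, and hence, by \eqref{cvx1},
\begin{equation}\label{yj}
Ly_j\ge H_{\eps/2}(Dy_j)+a_0\psi_j+f+\eps k\qquad\text{a.e.\ in }\{y_j<M_0+2\}.
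\end{equation}

Let $\Theta$ be a concave function of class $C^2$ with $\Theta(t)=t$ for $t\le M_0+1$ and $\Theta'(t)=0$ for $t\ge M_0+2$. Set $\bar y_j=\Theta(y_j)$. Then
\begin{equation}\label{th}
0\le\bar y_j-\psi_j\le z_j,\qquad0\le1-\Theta'(y_j)\le z_j ,
\end{equation}
the last inequality because $\Theta'(y_j)<1$ implies $z_j>1$. By (L3), $L\bar y_j\ge\Theta'(y_j)Ly_j$. Together with \eqref{yj}, \eqref{cvx2} and \eqref{th}, this gives
\begin{equation}\label{ybar}
L\bar y_j\ge H_{\eps/2}(D\bar y_j)+a_0\bar y_j+f+\eps k-C_1kz_j\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $C_1$ depends only on $M_0$.

\step{Second step: this correction is small.} We have $(L\psi_j)^-\le Ck+g_j$. Therefore
\[
\int_\Omega z_j|L\psi_j|=\int_\Omega AD\psi_jDz_j+2\int_\Omega z_j(L\psi_j)^-\to0 .
\]
Since $(y_j-M_0)^+\le z_j$, it follows that
\[
\int_{\{y_j>M_0\}}|Dy_j|_A^2=\int_\Omega(y_j-M_0)^+Ly_j\le\int_\Omega z_j\big(|L\psi_j|+|Lz_j|\big)\to0 .
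\]
Now
\begin{align*}
D(\bar y_j-y_j)&=(\Theta'(y_j)-1)Dy_j,\\
L(\bar y_j-y_j)&=(\Theta'(y_j)-1)Ly_j-\Theta''(y_j)|Dy_j|_A^2 .
\end{align*}
The last two limits and \eqref{th} thus show that $\|\bar y_j-\psi_j\|\to0$ and $\|L(\bar y_j-\psi_j)\|_1\to0$.

\step{Third step: a second correction.} By dominated convergence, $kz_j\to0$ in $L^q(\Omega)$. Let $\zeta_j$ be given by Lemma \ref{corr} with $g=C_1kz_j$, $K=K_{\eps/2}$ and $T=1$. Then
\[
\|\zeta_j\|_\infty+\|\zeta_j\|+\|L\zeta_j\|_1\to0 .
\]
Set $v_j=\bar y_j+\zeta_j$. As soon as $\|\zeta_j\|_\infty\le\eps/2$, we deduce from \eqref{ybar} and \eqref{cvx1} that
\[
Lv_j\ge H_{\eps/4}(Dv_j)+a_0v_j+f+\eps k-|a_0|\zeta_j\ge H_{\eps/4}(Dv_j)+a_0v_j+f+\tfrac\eps2k .
\]
Hence $v_j\in\mathcal S$, and the lemma is proved.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{th3}}

\step{First step: every $v_0\in\mathcal S$ is a limit of solutions.} Set
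\[
M=1+\int_\Omega Lv_0,\qquad Y=\Big\{v\in\mathcal S:\ \int_\Omega Lv<M\Big\},
\]
and let $X$ be the closure of $Y$ in $L^2(\Omega)$. For $v\in Y$, assumption \eqref{hC} gives
\[
\mu\|v\|^2\le M+\|a_0v+f\|_1\le M+C(1+\|v\|).
\]
So $Y$ is bounded in $\Hz$.

Let $v\in Y$. Since $R(v)>0$, we can choose $\eps$ so small that $R_\eps(v)\ge0$ and $\int R_\eps(v)>\frac12\|R(v)\|_1$. We then choose a bounded function $h$ with compact support such that
\[
0\le h\le R_\eps(v),\qquad\int_\Omega h\ge\tfrac12\|R(v)\|_1 .
\]
Let $\phi_j$ be given by Proposition \ref{spike} with $\Lambda=\Gamma+1$, and set $\psi_j=v+\phi_j$. By Lemma \ref{split} applied to $H_\eps$, with $\Gamma+1$ in place of $\Gamma$,
\[
R_\eps(\psi_j)\ge R_\eps(v)-h+m_j-(\Gamma+1)|D\phi_j|_A^2+o(1)\ge o(1).
\]
Moreover $\int L\psi_j\to\int Lv$ by \eqref{s2}. The functions $v_j$ given by Lemma \ref{repair} therefore belong to $Y$ for large $j$. By \eqref{s3} they satisfy \eqref{gain} with $c=1/(4(\Gamma+1))$. So Lemma \ref{baire} applies.

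Next, let $z_j$ be given by Lemma \ref{bump} with $T=n+\|v\|_\infty+1$. Then $R_\eps(v+z_j)\to R_\eps(v)\ge0$ in $L^1(\Omega)$. Lemma \ref{repair} provides elements of $Y$ which lie above $v+z_j$ and tend to $v$. Thus the sets $X^+_{\omega,n}$, defined as in Section 5, have empty interior. As in that section, we conclude that $v_0$ is the limit in $W^{1,r}_0(\Omega)$ of solutions which are unbounded from above in every ball.

\step{Second step: every bounded supersolution $v$ lies in the closure of $\mathcal S$ in $\Hz$.} By convexity and \eqref{hS}, we have $R((1-t)v+tv_*)\ge t\eps_*k$ for $0<t<1$. We may therefore assume that $R(v)\ge\sigma k$ for some $\sigma>0$.

Let $M_0=\|v\|_\infty$. For $0<\eps\le1$ set
\[
F(s)=\int_0^se^{-\eps(t+M_0)}dt,\qquad\tilde v=F(v).
\]
Then $\tilde v\to v$ in $\Hz$ as $\eps\to0$. On $[-M_0,M_0]$ we have
\[
0<F'\le1,\qquad-F''\ge\eps F'^2,\qquad|F'(s)-1|+|F(s)-s|\le C\eps .
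\]
Test $R(v)\ge\sigma k$ with $F'(v)\varphi$, where $0\le\varphi\in C_c^\infty(\Omega)$, and use \eqref{cvx2}. We find
\[
L\tilde v\ge H_\eps(D\tilde v)+a_0\tilde v+f+(\sigma-C\eps)k\qquad\text{in }\mathcal D'(\Omega).
\]
For small $\eps$ we thus have $L\tilde v\ge g$, where
\[
g=H_\eps(D\tilde v)+a_0\tilde v+f+\eps k\in L^1(\Omega).
\]

Fix such an $\eps$, and let $\psi_j\in\Hz$ solve $\psi_j+j^{-1}L\psi_j=\tilde v$. By the maximum principle $\|\psi_j\|_\infty\le\|\tilde v\|_\infty$, so $\psi_j\in\mathcal E$. Testing with $\psi_j-\tilde v$ gives
\[
j\|\psi_j-\tilde v\|_2^2+\|\psi_j-\tilde v\|^2=-\int_\Omega AD\tilde v\,D(\psi_j-\tilde v).
\]
Hence $\psi_j\to\tilde v$ in $\Hz$, first weakly and then strongly.

The function $y_j=L\psi_j=j(\tilde v-\psi_j)$ belongs to $\Hz$ and satisfies $y_j+j^{-1}Ly_j=L\tilde v\ge g$. For $g_0\in C_c^\infty(\Omega)$, let $y^0_j\in\Hz$ solve $y_j^0+j^{-1}Ly_j^0=g_0$. As above, $y_j^0\to g_0$ in $\Hz$. Subtract the two relations, test with $\min((y_j^0-y_j)^+/\tau,1)$ and let $\tau\to0$. This gives $\|(y^0_j-y_j)^+\|_1\le\|g_0-g\|_1$, and therefore
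\[
\limsup_{j\to\infty}\|(g-y_j)^+\|_1\le2\|g-g_0\|_1 .
\]
Since $g_0$ is arbitrary, $(g-L\psi_j)^+\to0$ in $L^1(\Omega)$. As $R_\eps(\psi_j)=L\psi_j-g+o(1)$, Lemma \ref{repair} shows that $\tilde v$ lies in the closure of $\mathcal S$. So does $v$.

\step{Third step: the converse.} Let solutions $u_n$ tend to $v\in\Hz$ in $W^{1,r}_0(\Omega)$. Since $r\ge N/(N-1)$, they converge in $L^{N/(N-2)}(\Omega)$, so $a_0u_n\to a_0v$ in $L^1(\Omega)$. Along a subsequence, $Du_n\to Dv$ almost everywhere. Since $H\ge0$, Fatou's lemma gives $R(v)\ge0$. Theorem \ref{th3} is proved. \qed

\section{Appendix}

\subsection{A decomposition of the datum}

\begin{lemma}\label{data}
For every $f\in L^1(\Omega)+H^{-1}(\Omega)$ there is $\bar v\in\Hz\cap L^\infty(\Omega)$ such that $f-L\bar v\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $f\in H^{-1}(\Omega)$, and we give this space the norm dual to $\|\cdot\|$. By density, $f=\sum f_j$ with $0\ne f_j\in C_c^\infty(\Omega)$ and $\sum\eps_j<\infty$, where $\eps_j=\|f_j\|_{H^{-1}(\Omega)}$. Let $z_j\in\Hz$ solve the monotone equation
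\[
Lz_j+g_j=f_j,\qquad g_j=\eps_j^{-1}\|f_j\|_\infty\,\big(z_j-T_{\eps_j}(z_j)\big).
\]
Testing with $z_j-T_{2\eps_j}(z_j)$ gives $|z_j|\le2\eps_j$. Testing with $z_j$ gives $\|z_j\|^2+\eps_j\|g_j\|_1\le\eps_j\|z_j\|$, whence $\|z_j\|\le\eps_j$ and $\|g_j\|_1\le\eps_j$. The function $\bar v=\sum z_j$ has the required properties.
\end{proof}

\subsection{Two families of correctors}

\begin{lemma}\label{corr}
Let $K>0$, $T>0$ and $0\le g\in L^1(\Omega)$. There is $z\in\mathcal E$ such that
\[
0\le z\le T+1,\qquad Lz\ge K|Dz|_A^2+g\,\mathbf 1_{\{z\le T\}},\qquad\|z\|^2+\|Lz\|_1\le C\|g\|_1 .
\]
If $g\in L^q(\Omega)$ with $q>N/2$, then also $\|z\|_\infty\le C\|g\|_q$. The constants do not depend on $g$.
\end{lemma}

\begin{proof}
Set $\tau=(e^{KT}-1)/K$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,\tau]$ and to $0$ on $[\tau+1,\infty)$. By Schauder's theorem there is $y_n\in\Hz$ with
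\[
Ly_n=e^{KT}\,T_n(g)\,\chi(y_n).
\]
Testing with $y_n^-$, $(y_n-\tau-1)^+$ and $y_n$ gives $0\le y_n\le\tau+1$ and $\|y_n\|^2\le C\|g\|_1$. A subsequence converges, weakly in $\Hz$ and almost everywhere, to a solution $y\in\mathcal E$ of $Ly=e^{KT}g\,\chi(y)$ with the same bounds.

Set $z=K^{-1}\log(1+Ky)$. Then $0\le z\le\min(y,T+1)$ and $\|z\|\le\|y\|$. By (L3),
\[
Lz=K|Dz|_A^2+e^{K(T-z)}g\,\chi(y).
\]
Since $\{z\le T\}=\{y\le\tau\}$, the first assertions follow. The last one follows from (L2) applied to $y$.
\end{proof}

\begin{lemma}\label{bump}
Let $\omega\subset\Omega$ be a ball and let $T>0$. There are $z_j\in\mathcal E$ with $0\le z_j\le T+1$ and $\|z_j\|+\|Lz_j\|_1\to0$, such that $\omega\cap\{z_j>T\}$ has positive measure for large $j$.
\end{lemma}

\begin{proof}
Choose $0\le\eta_j\in C_c^\infty(\omega)$, equal to $1$ on some ball $\omega_j$, with $\|\eta_j\|\le1/j$. Choose $g_j\ge0$ supported in $\omega_j$ with $\int g_j=1/j$. Let $z_j$ be given by Lemma \ref{corr} with $g=g_j$ and $K=1$. If $z_j\le T$ almost everywhere in $\omega$, then $Lz_j\ge g_j$, and so
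\[
\frac1j=\int_\Omega g_j\eta_j\le\int_\Omega ADz_jD\eta_j\le Cj^{-3/2}.
\]
This is impossible for large $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H.~Abdel Hamid and M.-F.~Bidaut-V\'eron, On the connection between two quasilinear elliptic problems with source terms of order 0 or 1, \emph{Commun. Contemp. Math.} 12 (2010), 727--788.

\bibitem{ADP} B.~Abdellaoui, A.~Dall'Aglio and I.~Peral, Some remarks on elliptic problems with critical growth in the gradient, \emph{J. Differential Equations} 222 (2006), 21--62.

\bibitem{ADJT} D.~Arcoya, C.~De Coster, L.~Jeanjean and K.~Tanaka, Continuum of solutions for an elliptic problem with critical growth in the gradient, \emph{J. Funct. Anal.} 268 (2015), 2298--2335.

\bibitem{BBM} A.~Bensoussan, L.~Boccardo and F.~Murat, On a non linear partial differential equation having natural growth terms and unbounded solution, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 347--364.

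\bibitem{BGO} L.~Boccardo, T.~Gallou\"et and L.~Orsina, Existence and nonexistence of solutions for some nonlinear elliptic equations, \emph{J. Anal. Math.} 73 (1997), 203--223.

\bibitem{BM} L.~Boccardo and F.~Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BMP} L.~Boccardo, F.~Murat and J.-P.~Puel, $L^\infty$ estimate for some nonlinear elliptic partial differential equations and application to an existence result, \emph{SIAM J. Math. Anal.} 23 (1992), 326--333.

\bibitem{CD} J.~Casado-D\'iaz, Homogenization of a quasi-linear problem with quadratic growth in perforated domains: an example, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 669--686.

\bibitem{CM} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II}, Pitman, 1982, 98--138.

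\bibitem{DFJ} C.~De Coster, A.~J.~Fern\'andez and L.~Jeanjean, A priori bounds and multiplicity of solutions for an indefinite elliptic problem with critical growth in the gradient, arXiv:1803.02658.

\bibitem{DJ} C.~De Coster and L.~Jeanjean, Multiplicity results in the non-coercive case for an elliptic problem with critical growth in the gradient, \emph{J. Differential Equations} 262 (2017), 5231--5270.

\bibitem{DS} C.~De Lellis and L.~Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{FM} V.~Ferone and F.~Murat, Quasilinear problems having quadratic growth in the gradient: an existence result when the source term is small, in \emph{\'Equations aux d\'eriv\'ees partielles et applications}, Gauthier-Villars, 1998, 497--515.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

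\bibitem{HM} B.~Hamour and F.~Murat, Quasilinear problems involving a perturbation with quadratic growth in the gradient and a noncoercive zeroth order term, arXiv:1510.04653.

\bibitem{JS} L.~Jeanjean and B.~Sirakov, Existence and multiplicity for elliptic problems with quadratic growth in the gradient, \emph{Comm. Partial Differential Equations} 38 (2013), 244--264.

\bibitem{Ki} B.~Kirchheim, \emph{Rigidity and Geometry of Microstructures}, Habilitation thesis, Leipzig, 2003.

\bibitem{NS} G.~Nornberg and B.~Sirakov, A priori bounds and multiplicity for fully nonlinear equations with quadratic growth in the gradient, arXiv:1802.01661.

\bibitem{PS} A.~Porretta and S.~Segura de Le\'on, Nonlinear elliptic equations having a gradient term with natural growth, \emph{J. Math. Pures Appl.} 85 (2006), 465--492.

\bibitem{Ri} T.~Rivi\`ere, Everywhere discontinuous harmonic maps into spheres, \emph{Acta Math.} 175 (1995), 197--226.

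\bibitem{So} Ph.~Souplet, A priori estimates and bifurcation of solutions for a noncoercive elliptic equation with critical growth in the gradient, arXiv:1411.0884.

\end{thebibliography}

\end{document}
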